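# Totally real units and eigenvalue patterns in thin tubes: a short proof with exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hee Oh proved that the number of totally real units of degree $n$, or of eigenvalue patterns of $\mathrm{SL}_n(\mathbb Z)$ or $\mathrm{Sp}_{2n}(\mathbb Z)$, with logarithms within $\varepsilon$ of $Tv$ has order $e^{\rho(v)T}$. We give a short elementary proof, which also gives the asymptotic constant and so answers a question of Oh. We also prove her bounds for conjugacy classes in these groups without ergodic theory.

## 1. Results

Let $n\ge2$, let $\|\cdot\|$ be the maximum norm, and put
$$\mathsf H=\{u\in\mathbb R^n:\textstyle\sum u_i=0\},\qquad \mathsf H_+=\{u\in\mathsf H:u_1>\dots>u_n\}.$$
Write $s_k(u)=u_1+\dots+u_k$ and
$$\rho(u)=\sum_{k=1}^{n-1}s_k(u)=\sum_{i=1}^{n-1}(n-i)u_i,\qquad \operatorname{gap}(u)=\min_i(u_i-u_{i+1}).$$
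Let $\nu$ be the measure $e^{\rho(u)}du_1\cdots du_{n-1}$ on $\mathsf H$. For $m\in\{\pm1\}^n$ and $D\subset\mathsf H$, define three counts.

- $U_m(D)$ is the number of $\lambda\in D$ such that $(m_ie^{\lambda_i})_i=(\sigma_i(\alpha))_i$ for some unit $\alpha$ of a totally real field $K$ of degree $n$ and some ordering $\sigma$ of its embeddings.
- $J_m(D)$ is the number of $\lambda\in D\cap\mathsf H_+$ such that the $m_ie^{\lambda_i}$ are the eigenvalues of an element of $\mathrm{SL}_n(\mathbb Z)$.
- $C_m(D)$ is the number of $\mathrm{SL}_n(\mathbb Z)$-conjugacy classes of such elements.

For $J_m$ and $C_m$ we always assume $\prod m_i=1$. As in the proof of [Oh, Proposition 3.2], a unit is identified with its vector of conjugates. For $\lambda\in\mathsf H_+$, this vector determines $(K,\sigma,\alpha)$ up to isomorphism.

### What was known

Fix $v\in\mathsf H_+$, and let $B_\varepsilon\subset\mathsf H$ be the ball of radius $\varepsilon$ about $0$. Oh [Oh, Theorems 1.5 and 1.6] proved that, for $D=Tv+B_\varepsilon$ with $\varepsilon$ small and $T$ large,
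$$\sum_mU_m(D)\asymp e^{\rho(v)T},\qquad J_m(D)\asymp e^{\rho(v)T},\qquad e^{\rho(v)T}\ll C_m(D)\ll e^{2\rho(v)T}.\tag{1}$$
She gave explicit upper and lower constants in the first two estimates, deduced that both directional entropies equal $\rho(v)$, and proved the symplectic analogues [Oh, Theorem 1.11]. She asked whether $e^{-\rho(v)T}\sum_mU_m(D)$ has a limit, and what it is. I know of no other proof of these results.

### What is new

**Theorem.** *Fix $R>0$. Let $w\in\mathsf H_+$, and let $B$ be any convex subset of $\{u\in\mathsf H:\|u\|\le R\}$.*

**(a)** *If $\operatorname{gap}(w)$ is large enough, then $U_m(w+B)$ and $J_m(w+B)$ are both*
$$e^{\rho(w)}\Big(\nu(B)+O\big(e^{-\operatorname{gap}(w)/2}\big)\Big).$$

**(b)** *For every $w$, we have $J_m(w+B)\le C_m(w+B)\ll e^{2\rho(w)}$.*

**(c)** *The statements about $J_m$ and $C_m$ also hold for $\mathrm{Sp}_{2n}(\mathbb Z)$, with the notation of §4.*

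*All constants and thresholds depend only on $n$ and $R$.*

Taking $w=Tv$ gives (1) for every $\varepsilon>0$, uniformly for $v$ in compact subsets of $\mathsf H_+$. It also shows that Oh's limit exists and equals
$$2^n\int_{B_\varepsilon}e^{\rho(u)}\,du_1\cdots du_{n-1}.$$
Her explicit constants and entropy statements are recovered in §5.

Like Oh, who credits this viewpoint to Venkatesh, we count integer polynomials. The proof is simpler in three places.

1. **Roots.** Oh compares each polynomial with a fixed model by Rouché's theorem and explicit estimates on circles. We use the ratios of the polynomial's own coefficients, and one sign change locates each root. No constant factor is lost.
2. **Irreducibility.** Oh counts factorizations and proves an inequality for partitions. We observe that the logarithmic root vectors of reducible polynomials lie on finitely many hyperplanes. The main count then shows that they are negligible.
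3. **Conjugacy classes.** Oh passes from eigenvalues to singular values using theorems of Prasad–Raghunathan and Tomanov–Weiss, and then counts using mixing and the strong wavefront lemma. We prove the first step directly and replace the second by a packing bound.

Part (a) is proved entirely in §2 and quotes no outside result. Part (b) quotes two textbook facts: Mahler's criterion and the formula for Haar measure. We do not treat Oh's upper bound for arbitrary lattices [Oh, §6], or her conjecture that the exponent $2\rho$ is sharp.

## 2. Units and eigenvalue patterns

Fix $m\in\{\pm1\}^n$. For $u\in\mathsf H$ put $y_i=m_ie^{u_i}$ and
$$P_u(x)=\prod_{i=1}^n(x-y_i),\qquad Q_u(x)=\sum_{k=0}^n(-1)^k\,y_1\cdots y_k\,x^{n-k}.$$
Thus $u$ prescribes the roots of $P_u$, and the ratios of consecutive coefficients of $Q_u$. For widely separated roots these nearly agree. This is the classical principle behind Graeffe's root-finding method; see [Ku] for a related criterion for real roots.

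**Lemma 1.** *Suppose $\eta=e^{-\operatorname{gap}(u)}$ is small enough in terms of $n$. Then $P_u=Q_{u'}$ and $Q_u=P_{u''}$ for some $u',u''\in\mathsf H_+$ within $O(\eta)$ of $u$.*

*Proof.* The $k$-th elementary symmetric function of the $y_i$ is $y_1\cdots y_k(1+\theta_k)$, where $\theta_k=O(\eta)$ and $\theta_0=\theta_n=0$. So we may take $u'_k=u_k+\log\frac{1+\theta_k}{1+\theta_{k-1}}$.

Next fix $1\le k\le n$ and put $x=y_k/t$, with $\frac12\le t\le2$. In the sum defining $Q_u(x)$, the ratio of term $j$ to term $j-1$ is $-ty_j/y_k$. This ratio has modulus at least $1/(2\eta)$ for $j<k$, equals $-t$ for $j=k$, and has modulus at most $2\eta$ for $j>k$. Hence $Q_u(x)$ divided by term $k-1$ is
$$1-t+O(\eta).$$
By the intermediate value theorem, this vanishes at some $t=1+O(\eta)$.

We obtain $n$ distinct roots $m_ke^{u''_k}$ with $u''_k=u_k+O(\eta)$. Their product is $y_1\cdots y_n=\pm1$, so $u''\in\mathsf H_+$ and $Q_u=P_{u''}$. ∎

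Put $\mathcal L=\{\lambda\in\mathsf H_+:P_\lambda\in\mathbb Z[x]\}$ and $\delta=e^{-\operatorname{gap}(w)/2}$.

**Proposition 2.** *Under the hypotheses of (a),*
$$\#\big(\mathcal L\cap(w+B)\big)=e^{\rho(w)}\big(\nu(B)+O(\delta)\big).$$

*Proof.* The coordinates $a_k=e^{s_k(u)}$, $1\le k<n$, identify $\mathsf H$ with $(0,\infty)^{n-1}$. Up to sign, they are the middle coefficients of $Q_u$. Their Jacobian matrix is triangular with determinant $\prod a_k=e^{\rho(u)}$, so $\nu$ is Lebesgue measure in these coordinates.

Partition $\mathsf H$ into the *cells* $\{u: j_k-1<a_k\le j_k\text{ for all }k\}$, where the $j_k$ are positive integers. Each cell has $\nu$-measure $1$ and contains exactly one point $z$ with $Q_z\in\mathbb Z[x]$.

Consider the cells meeting the ball $\|u-w\|\le R+1$. Since
$$s_k(w)=\frac1n\sum_{i\le k<j}(w_i-w_j)\ge\frac12\operatorname{gap}(w)\qquad(1\le k<n),$$
we have $a_k\gg1/\delta$ on these cells. They therefore have diameter $O(\delta)$ in $\mathsf H$.

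Lemma 1 attaches to each such cell the unique $\lambda\in\mathcal L$ with $P_\lambda=Q_z$, and the whole cell lies within $O(\delta)$ of $\lambda$. Different cells give different $\lambda$. By the other half of Lemma 1, every $\lambda\in\mathcal L\cap(w+B)$ arises in this way.

So the required number is $\nu(E)$, where $E$ is the union of the cells whose $\lambda$ lies in $w+B$. The sets $E$ and $w+B$ differ only within distance $O(\delta)$ of the boundary of $w+B$. By convexity, this region has Lebesgue measure $O(\delta)$. (Thicken or shrink $B$ in one coordinate direction at a time: its section by each line in that direction changes in length by $O(\delta)$.) The density of $\nu$ there is $O(e^{\rho(w)})$, and $\nu(w+B)=e^{\rho(w)}\nu(B)$. ∎

**Proof of (a).** When $\operatorname{gap}(w)$ is large, $w+B\subset\mathsf H_+$. Every $\lambda$ counted by $U_m(w+B)$ or $J_m(w+B)$ then lies in $\mathcal L$, because $P_\lambda$ is the characteristic polynomial of an algebraic integer or of an integer matrix.

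Conversely, let $\lambda\in\mathcal L\cap(w+B)$. If $\prod m_i=1$, the companion matrix of $P_\lambda$ lies in $\mathrm{SL}_n(\mathbb Z)$. So Proposition 2 gives the formula for $J_m$.

For any $m$, we have $P_\lambda(0)=\pm1$. If $P_\lambda$ is irreducible, its roots are the conjugates of a totally real unit of degree $n$, so $U_m$ counts $\lambda$. Otherwise $P_\lambda$ has a proper monic integer factor, whose constant term must also be $\pm1$. Hence
$$\sum_{i\in S}\lambda_i=0\quad\text{for some }\ \emptyset\ne S\subsetneq\{1,\dots,n\}.$$
Each of these finitely many equations cuts out a convex subset of $w+B$ of measure zero. By Proposition 2, that subset contains $O(\delta e^{\rho(w)})$ points of $\mathcal L$. This gives the formula for $U_m$. ∎

## 3. Conjugacy classes

Let $G=\mathrm{SL}_n(\mathbb R)$ and $\Gamma=\mathrm{SL}_n(\mathbb Z)$, and let $A$ be the group of positive diagonal matrices in $G$. Write $|x|$ for Euclidean length and $\ell(L)$ for the length of a shortest nonzero vector of a lattice $L$. Let $\mu(g)$ be the decreasing vector of logarithms of the singular values of $g$. We use two facts.

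- **Mahler's criterion** [Ca, Chapter V]. For each $c>0$ there is a compact $\Omega\subset G$ such that every $g\in G$ with $\ell(g\mathbb Z^n)\ge c$ lies in $\Omega\Gamma$.
- **Haar measure** [Kn, Proposition 5.28]. For $\mathrm{SL}_n(\mathbb R)$ and $\mathrm{Sp}_{2n}(\mathbb R)$, the image of Haar measure under $\mu$ has density proportional to $\prod_{\alpha>0}\sinh\alpha(u)$ on the positive chamber. The positive roots $\alpha$ sum to $2\rho$, so this density is $O(e^{2\rho(u)})$.

The next lemma is a special case of a theorem of Tomanov and Weiss. The idea of expanding all short vectors at once is due to Margulis; see the appendix of [TW].

**Lemma 3.** *There is a compact $\Omega\subset G$ with $G=A\Omega\Gamma$.*

*Proof.* We start with two observations.

(i) For $g\in G$, the vectors of $g\mathbb Z^n$ of length less than $1$ lie in one hyperplane. Indeed, the determinant of any $n$ of them is an integer of modulus less than $1$.

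(ii) For every hyperplane $V$ there is $a\in A$ with $|ax|>2|x|$ for all nonzero $x\in V$. Indeed, choose a coordinate axis not contained in $V$. Multiply that coordinate by $t^{1-n}$ and the others by $t$, with $t$ large.

For fixed $a$, the condition in (ii) is open in $V$. The space of hyperplanes is compact, so finitely many $a$ suffice. Choose $c>0$ with $|ax|\ge c|x|$ for all these $a$ and all $x$.

By (i), for every lattice $L=g\mathbb Z^n$ one of these $a$ satisfies
$$\ell(aL)\ge\min(2\ell(L),c).$$
Iterating, we find $a\in A$ with $\ell(aL)\ge c$. Now apply Mahler's criterion. ∎

**Proof of (b).** Conjugate matrices have the same eigenvalues, so $J_m\le C_m$.

Let $\gamma$ represent a class counted by $C_m(w+B)$. Write $\gamma=g^{-1}dg$ with $g\in G$, $d=\operatorname{diag}(m_ie^{\lambda_i})$ and $\lambda\in(w+B)\cap\mathsf H_+$. By Lemma 3, $g=ah\beta$ with $a\in A$, $h\in\Omega$ and $\beta\in\Gamma$. Since $a$ commutes with $d$, the class contains
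$$\gamma'=\beta\gamma\beta^{-1}=h^{-1}dh.$$

Fix a compact neighbourhood $\mathcal O$ of the identity in $G$ whose left $\Gamma$-translates are disjoint. Multiplication by elements of a fixed compact subset of $G$ changes singular values by bounded factors. So the disjoint sets $\gamma'\mathcal O$, one for each class, all lie in
$$\{g\in G:\|\mu(g)-w\|\le R'\}$$
for some $R'=R'(n,R)$. This set has Haar measure $O(e^{2\rho(w)})$. Dividing by the measure of $\mathcal O$ proves (b). ∎

## 4. The symplectic group

Put $i'=2n+1-i$. Let $G=\mathrm{Sp}_{2n}(\mathbb R)$ be the group preserving
$$\omega(x,y)=x^{\mathsf T}Jy=\sum_{i\le n}(x_iy_{i'}-x_{i'}y_i),$$
and let $\Gamma=\mathrm{Sp}_{2n}(\mathbb Z)$. Replace $\mathsf H$ by $\mathfrak a=\{u\in\mathbb R^{2n}:u_{i'}=-u_i\}$, and $\mathsf H_+$ by the strictly decreasing vectors in $\mathfrak a$. Sign patterns now satisfy $m_{i'}=m_i$, the gap is computed in $\mathbb R^{2n}$, and
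$$\rho(u)=\sum_{k=1}^ns_k(u)=\sum_{i=1}^n(n+1-i)u_i,\qquad d\nu=e^{\rho(u)}du_1\cdots du_n.$$
To prove (c), we check the steps that depend on the group.

**The polynomial count.** Let $u\in\mathbb R^{2n}$ be strictly decreasing with sum zero. Then $P_u$ is palindromic exactly when its roots are closed under inversion, and $Q_u$ is palindromic exactly when $s_{2n-k}(u)=s_k(u)$ for all $k$. Both conditions say that $u\in\mathfrak a$. So in Lemma 1, applied in degree $2n$, $u\in\mathfrak a$ implies $u',u''\in\mathfrak a$. The proof of Proposition 2 now applies to $\mathfrak a$, with coordinates $a_1,\dots,a_n$.

**The companion matrix.** Every monic palindromic $p\in\mathbb Z[x]$ of degree $2n$ is the characteristic polynomial of an element of $\Gamma$. This is known (see [MS]); here is a proof.

Write $p(x)=x^nf(x+1/x)$ with $f\in\mathbb Z[y]$ monic of degree $n$. In the basis $1,y,\dots,y^{n-1}$ of $\mathbb Z[y]/(f)$, let $M$ be the matrix of multiplication by $y$, and let $\tau$ be the last coordinate. The symmetric matrix $S=(\tau(y^{i+j}))_{0\le i,j<n}$ has ones on the antidiagonal and zeros above it, so $S\in\mathrm{GL}_n(\mathbb Z)$. Also $SM=(\tau(y^{i+j+1}))$ is symmetric. Therefore the integer matrix
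$$\begin{pmatrix}M&-S^{-1}\\S&0\end{pmatrix}\quad\text{preserves the form}\quad\begin{pmatrix}0&I\\-I&0\end{pmatrix},$$
which is $\omega$ with the last $n$ coordinates reversed. Its characteristic polynomial is $\det((x^2+1)I-xM)=p(x)$. This proves the formula for $J_m$.

**Lemma 3.** Use the compact space of Lagrangian subspaces in place of the hyperplanes. Observation (i) holds because $\omega$ is integral on $g\mathbb Z^{2n}$ and $|\omega(x,y)|\le|x||y|$, so the short vectors span an isotropic subspace.

For (ii), let $V$ be Lagrangian, and let $W$ be maximal among the isotropic coordinate subspaces with $W\cap V=0$. If $W$ omitted both $e_i$ and $e_{i'}$, then by maximality $V$ would meet both $e_i+W$ and $e_{i'}+W$. This would give two vectors of $V$ with $\omega$-product $\pm1$, which is impossible. So $W$ is Lagrangian. Multiply its coordinates by $1/t$ and the others by $t$, with $t$ large.

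Mahler's criterion passes from $\mathrm{SL}_{2n}$ to $G$ as follows. Suppose $g\in G$ and $h=g\beta$ lies in a fixed compact set $\Omega_0$, where $\beta\in\mathrm{SL}_{2n}(\mathbb Z)$. The integer matrix $\beta^{\mathsf T}J\beta=h^{\mathsf T}Jh$ is bounded, so it equals $\beta_j^{\mathsf T}J\beta_j$ for one of finitely many fixed $\beta_j\in\mathrm{SL}_{2n}(\mathbb Z)$. Then $\beta\beta_j^{-1}\in\Gamma$, and $g\beta\beta_j^{-1}$ lies in the compact set $G\cap\bigcup_j\Omega_0\beta_j^{-1}$.

**Diagonalization.** Eigenvectors of $\gamma$ for $m_ie^{\lambda_i}$ and $m_je^{\lambda_j}$ are $\omega$-orthogonal unless $j=i'$. After rescaling they form a symplectic basis, so $\gamma=g^{-1}dg$ with $g\in G$. The proof of (b) now applies unchanged. ∎

## 5. Oh's constants and entropies

**Constants.** In the coordinates $u_1,\dots,u_{n-1}$, the ball $B_\varepsilon\subset\mathsf H$ lies between cubes of sides $2\varepsilon/(n-1)$ and $2\varepsilon$. For small $\varepsilon$ we have $\frac12<e^{\rho}<2$ on $B_\varepsilon$. Hence
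$$\Big(\frac{2\varepsilon}{(n-1)3^n}\Big)^{n-1}<\nu(B_\varepsilon)<(2\varepsilon)^{n-1}n!.$$
These are the bounds of [Oh, Theorem 4.1]. Multiplied by $2^n$, the number of sign patterns, they are the bounds of [Oh, Theorem 1.5].

In the symplectic case,
$$\nu(B_\varepsilon)=\prod_{k=1}^n\frac{2\sinh k\varepsilon}{k}.$$
For small $\varepsilon$, this lies between Oh's constants $\big(2\varepsilon/((2n-1)3^{2n})\big)^n$ and $(2\varepsilon)^n(n+1)!$.

**Entropies.** Fix any norm, and scale $v$ to have norm $1$. Let $D_T$ be the set of points of norm at most $T$ within $\varepsilon$ of the ray $\mathbb R_+v$. This tube contains the $\varepsilon$-ball about $(T-\varepsilon)v$, and it is covered by balls of a fixed radius about the points $jv$, for integers $1\le j\le T$.

Apply the Theorem to these balls and sum the geometric series, noting that $\rho(v)>0$. The boundedly many $j$ that are too small for (a) contribute $O(1)$ to $U_m$ and $J_m$, since there are finitely many monic integer polynomials of given degree with bounded roots. So (1) also holds for $D=D_T$, as does its symplectic analogue.

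Taking logarithms, the directional entropies of units and of eigenvalue patterns equal $\rho(v)$, and the upper and lower entropies of conjugacy classes lie in $[\rho(v),2\rho(v)]$. These are Theorems 1.3 and 1.8 and Corollary 1.12 of [Oh].
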